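\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\head}[1]{\bigskip\noindent{\it #1}\par\nopagebreak\medskip}
\newcommand{\Rc}{\check R}
\newcommand{\cR}{{\cal R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Sol}{{\rm Sol}}
\newcommand{\tU}{\tilde U}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\begin{center}
{\Large\bf Complete Solution of the Quantum-Group Difference Equation
of Quantum Self-dual Yang-Mills Theory\\[1mm]
and Its Relation to the K-Z Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chau and Yamanaka obtained a quantum-group difference equation for the
group-valued fields $\tU(\bar y,\bar k)$ of quantum self-dual Yang-Mills
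(SDYM) theory and solved it for two points. We find all of its solutions, for
any number of points, any simple Lie algebra and any finite-dimensional
irreducible representations. The invariant solutions are finite sums over
fusion paths, with exponents given by Casimir eigenvalues. The equation is not
holonomic where three arguments agree modulo the step. For the fundamental
fields of sl($N$) we determine exactly which solutions survive there. For sl(2)
at any positive level, integer levels included, we prove that the difference
equation, together with the exchange algebra, quantum-group invariance,
positive energy and the critical exponents, has one solution up to a factor.
This solution obeys the Knizhnik-Zamolodchikov (K-Z) equation on the cylinder.
Normalizing the product of two fields then fixes the dependence on $\bar k$.
\end{abstract}

Very few correlation functions of interacting four-dimensional (4-D) gauge
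theories are known exactly. The self-dual Yang-Mills (SDYM) theory is a natural
place to look for more, because it can be written in terms of a group-valued
field and has an infinite-dimensional current algebra \cite{cy3,lmns}. Such a
symmetry gives linear equations for correlation functions. One then has to find
out whether the equations are consistent, what their solutions are, and how much
they determine.

In Ref.~\cite{cy} Chau and Yamanaka introduced time-independent fields
$\tU(\bar y,\bar k)$, where $\bar k$ labels a lattice site in a transverse
direction. Using two different vacua, they derived a K-Z equation \cite{kz} and,
following Frenkel and Reshetikhin \cite{fr}, a difference equation for the
$n$-point functions. They solved the difference equation for $n=2$ and sl(2),
as they had done for the Wess-Zumino-Novikov-Witten (WZNW) theory in
Ref.~\cite{bim}. The solutions of both equations contained undetermined
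functions of $\bar k$. We know of no later solution for $n>2$. The holonomy
theorems for quantum K-Z equations \cite{fr,cher} assume the Yang-Baxter
relation. Here the $R$ matrix is a step function, and that relation fails at
some arguments.

In this paper we obtain three results.
\begin{enumerate}
\item We give all solutions of the difference equation, for every $n$ and every
simple Lie algebra, Eqs.~(\ref{gen}) and (\ref{path}).
\item We find the obstruction that arises when three or more arguments agree
modulo the step. For the fundamental fields of sl($N$) we evaluate it and obtain
the exact number of solutions, Eq.~(\ref{dim}).
\item For sl(2) we show that, under conditions (i)--(iii) below, the difference
equation {\it implies} the K-Z equation on the cylinder and determines the
$n$-point functions, Eq.~(\ref{final}).
\end{enumerate}

The passage in the opposite direction, from the K-Z equation to quantum-group
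braiding, is well known \cite{tk,kohno,dr}; see Ref.~\cite{lw} for a recent
extension to admissible levels. It underlies the exchange algebra of the chiral
WZNW field on a circle \cite{fad,fht}. Four-point solutions that remain regular
at integer level are given in Ref.~\cite{hst}. We use this work in constructing
our distinguished solution. The idea of recovering a differential equation from
monodromy and exponents goes back to Riemann and was applied to conformal field
theory in Ref.~\cite{mms}. Other borrowed tools are credited where they enter.
All our statements concern the equations for the correlation functions at fixed
lattice spacing. We do not construct the operators of the 4-D theory or take a
continuum limit.

\head{The Quantum SDYM Correlation Functions: Exchange Algebra, $R$ Matrix,
and Difference Equation}

We begin with the equations of Ref.~\cite{cy}. Their step is $2\Delta$, and we
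put $y_j=\bar y_j/2\Delta$. Fields on different sites $\bar k$ commute. On one
site $\tU_i(y_i)\tU_j(y_j)=\tU_j(y_j)\tU_i(y_i)R_{ij}(y_i-y_j)$, where for sl(2)
\begin{equation}
R(u)=P\bigl(q^{-\varepsilon(u)/2}\,\cP_1-q^{3\varepsilon(u)/2}\,\cP_0\bigr),
\qquad
\cP_0=1-\cP_1=\frac{|\omega_q\rangle\langle\omega_q|}{[2]} .
\label{R}
\end{equation}
Here $P$ is the permutation, $\varepsilon$ is the sign function with
$\varepsilon(0)=0$, and $[2]=q+q^{-1}$. Both $|\omega_q\rangle$ and
$\langle\omega_q|$ have components $(0,q^{-1/2},-q^{1/2},0)$. Our $q$ is the
$q'$ of Ref.~\cite{cy}, and a value of $\ln q$ is fixed throughout.

The left index of $\tU$ does not enter the difference equation. We may therefore
regard $F(y)=\langle0_q|\tU_1(y_1)\cdots\tU_n(y_n)|0_q\rangle$ as a row vector
on the space $V=V_1\otimes\cdots\otimes V_n$ of right indices. With $1_l$ the
$l$-th unit vector and $y_{lj}=y_l-y_j$, the equation reads
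\begin{align}
F(y+1_l)=F(y)\;&R_{l,l-1}(y_{l,l-1})\cdots R_{l,1}(y_{l,1})\;\Upsilon_l\nonumber\\
\times\;&R_{l,n}(y_{l,n}+1)\cdots R_{l,l+1}(y_{l,l+1}+1),\qquad l=1,\dots,n,
\label{de}
\end{align}
where $\Upsilon=\upsilon\,{\rm diag}(q,q^{-1})$. In Ref.~\cite{cy},
$\upsilon=[2]/(q^2+q^{-2})$. We allow any $\upsilon\neq0$.

Since $R_{ij}=1$ between different sites, the equations for different sites act
on separate variables and separate tensor factors. The space of solutions on an
orbit $y+\bZ^n$ is then the tensor product of the spaces for the single sites.
We keep all fields on one site until the end of the paper.

Eq.~(\ref{de}) extends to any simple Lie algebra $\mathfrak g$. Let the $V_j$ be
finite-dimensional irreducible (type 1) modules of $U_v(\mathfrak g)$, with
$v=q^{-1}$ not a root of unity. Let $D$ be the coproduct, $S$ the antipode and
$\cR=\sum\alpha\otimes\beta$ the universal $R$ matrix. We need the following
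facts \cite{cp}:
\begin{gather}
\cR\,D(x)=D^{\rm op}(x)\,\cR,\qquad
(D\otimes1)\cR=\cR_{13}\cR_{23},\qquad
(1\otimes D)\cR=\cR_{13}\cR_{12},\nonumber\\
S^2(x)=\mu x\mu^{-1},\qquad
\Theta\equiv\mu^{-1}\textstyle\sum S(\beta)\alpha,\qquad
D(\Theta)=(\cR_{21}\cR)^{-1}(\Theta\otimes\Theta).
\label{hopf}
\end{gather}
Here $\mu=K_{2\rho}$ is group-like. The ribbon element $\Theta$ is central, and
on the module of highest weight $\lambda$ it equals $q^{c(\lambda)}$, with
$c(\lambda)=(\lambda,\lambda+2\rho)$. For spin $J$ of sl(2), $c=2J(J+1)$. We set
\begin{equation}
R_{ij}(+)=\cR_{ij},\quad R_{ij}(-)=\cR_{ji}^{-1},\quad
R_{ij}(0)=\cR_{ij}(\cR_{ji}\cR_{ij})^{-1/2},\quad
\Upsilon_j=\upsilon\mu_j^{-1}.
\label{Rgen}
\end{equation}
On the component $\lambda$ of $V_i\otimes V_j$ the inverse square root is
$q^{(c(\lambda)-c_i-c_j)/2}$, where $c_i$ is the value of $c$ on $V_i$. Thus
$R(0)$ is Drinfeld's unitarized $R$ matrix \cite{dr}. For the fundamental
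representation of sl($N$),
\begin{equation}
R(u)=P\bigl(q^{(1/N-1)\varepsilon(u)}\,\cP_+-q^{(1/N+1)\varepsilon(u)}\,\cP_-\bigr),
\label{RN}
\end{equation}
where $\cP_\pm$ are the $q$-symmetrizer and $q$-antisymmetrizer. For $N=2$ this
is Eq.~(\ref{R}). For fundamental fields we also allow roots of unity with
$q^4\ne1$, using the divided-power form of the quantum group.

These matrices obey
\begin{gather}
R_{ij}(u)R_{ji}(-u)=1,\qquad [R_{ij}(u),\Upsilon_i\Upsilon_j]=0,\label{un}\\
R_{ij}(y_{ij})R_{ik}(y_{ik})R_{jk}(y_{jk})
=R_{jk}(y_{jk})R_{ik}(y_{ik})R_{ij}(y_{ij})
\quad\mbox{unless } y_i=y_j=y_k .\label{yb}
\end{gather}
Eq.~(\ref{un}) follows directly from the definitions. It also shows that the
validity of Eq.~(\ref{yb}) does not depend on how the three fields are labeled.
So we may take $y_k$ strictly below, or strictly above, both $y_i$ and $y_j$.
Then $R_{ik}R_{jk}$ is $(D\otimes1)\cR$ or $(D\otimes1)\cR_{21}^{-1}$. Each of
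the three values of $R_{ij}$ turns $D$ into $D^{\rm op}$, and Eq.~(\ref{yb})
follows.

\head{General Solution of the Difference Equation for the $n$-Point Functions}

Let $w=(w_1,\dots,w_n)$ be an ordering of the fields, and let $F_w(y)$ denote a
row vector on $V$ attached to that ordering. The exchange relation and the
cyclic relation are
\begin{align}
F_{(\dots,i,j,\dots)}(y)&=F_{(\dots,j,i,\dots)}(y)\,R_{ij}(y_{ij}),\label{E}\\
F_{(w',l)}(y+1_l)&=F_{(l,w')}(y)\,\Upsilon_l ,\label{C}
\end{align}
where $w'$ is any ordering of the fields other than $l$. Write $y=t+m$ with
$t\in[0,1)^n$ and $m\in\bZ^n$. Our aim is the following statement.

\medskip\noindent
{\bf (A)} {\it Every solution of Eq.~(\ref{de}) on $t+\bZ^n$ is the member
$F_{(1,\dots,n)}$ of a unique family $F_w$ that obeys Eqs.~(\ref{E}) and
(\ref{C}) on this orbit, and every such family gives a solution. Through
$a_w=F_w(t)$, these families correspond one to one to the families $a_w$ that
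obey Eq.~(\ref{E}) at the single point $y=t$.}
\medskip

To prove it we fix $t$ and read Eqs.~(\ref{E}) and (\ref{C}) as parallel
transport in an auxiliary space $\bR^n$. This is a geometric form of the affine
Weyl group description of quantum K-Z equations \cite{cher}. The hyperplanes
$x_i\in\bZ$ and $x_i-x_j\in\bZ$ cut $\bR^n$ into the cells
\[
(m,w):\qquad 1>x_{w_1}-m_{w_1}>\cdots>x_{w_n}-m_{w_n}>0 .
\]
We attach $F_w(t+m)$ to the cell $(m,w)$. Crossing a wall where two fractional
parts agree is the operation (\ref{E}). Crossing a wall $x_l\in\bZ$ is the
operation (\ref{C}). The faces of codimension two are of four kinds.
\begin{itemize}
\item Two disjoint pairs of fractional parts agree. The transport around the
face is trivial, because the two $R$ matrices act on different factors.
\item We have $x_l\in\bZ$, and the fractional parts of two other coordinates
agree. The transport is trivial for the same reason.
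\item We have $x_i,x_j\in\bZ$. The transport is the commutator of
$\Upsilon_i\Upsilon_j$ and $R_{ij}$, trivial by Eq.~(\ref{un}).
\item Three fractional parts agree. By Eq.~(\ref{yb}) the transport is trivial
unless $t_i=t_j=t_k$ and $m_i=m_j=m_k$.
\end{itemize}
Let $\cM$ be $\bR^n$ with the planes $x_i=x_j=x_k$ removed for all triples with
$t_i=t_j=t_k$. A generic homotopy of paths in $\cM$ meets no face of higher
codimension. So the transport depends only on the homotopy class of a path in
$\cM$. A family obeying Eqs.~(\ref{E}) and (\ref{C}) is therefore the same thing
as a row vector in one cell that is fixed by $\pi_1(\cM)$.

The space $\cM$ is invariant under dilations about $(\frac12,\dots,\frac12)$.
Hence every loop can be shrunk into the open unit cube, which contains just the
cells with $m=0$. This proves the second sentence of (A).

For the first sentence, choose $1>\eta_1>\cdots>\eta_n>0$. Join the neighboring
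points of $\eta+\bZ^n$ by segments parallel to the axes. This grid lies in
$\cM$, and $\eta+m$ lies in the cell $(m,(1,\dots,n))$. Along the edge in
direction $l$, the fractional part of $x_l$ passes $\eta_{l-1},\dots,\eta_1$,
then an integer, then $\eta_n,\dots,\eta_{l+1}$. The transport along the edge is
exactly the matrix in Eq.~(\ref{de}). A solution of Eq.~(\ref{de}) is thus a row
vector fixed by all loops of the grid. It remains to show that every loop in
$\cM$ is homotopic to one in the grid.

A generic loop runs through a sequence of chambers $x_{w_1}>\cdots>x_{w_n}$. Two
adjacent chambers and their common open wall form a convex subset of $\cM$, so
this sequence determines the homotopy class. Any two grid points of a chamber
are joined by a grid path inside it: raise each to their coordinatewise maximum,
moving $x_{w_1}$ first, then $x_{w_2}$, and so on. Each wall $x_i=x_j$ is
crossed by an edge that meets no other chamber wall, since the remaining
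coordinates can be taken far from $x_i$ and $x_j$. Every sequence of adjacent
chambers is therefore realized by a grid path. This proves (A).

Now we write the solution explicitly. Fix $w$, and let $B=(w_1,\dots,w_j)$ and
$A=(w_{j+1},\dots,w_n)$. Using Eq.~(\ref{C}) $j$ times gives
$F_{(A,B)}(y+1_B)=F_{(B,A)}(y)\Upsilon_B$, where $1_B=\sum_{b\in B}1_b$ and
$\Upsilon_B=\prod_{b\in B}\Upsilon_b$. Suppose that
$m_{w_1}\ge\cdots\ge m_{w_n}$. After the shift, every argument in $B$ exceeds
every argument in $A$. So only $R(+)$ occurs when we move $B$ back to the front.
By Eq.~(\ref{hopf}) these factors combine into $\cR_{BA}$, the universal $R$
matrix on $V_B\otimes V_A$. Hence $F_w(y+1_B)=F_w(y)Y_j$, with
$Y_j=\Upsilon_B\cR_{BA}$. For $j=n$ this holds for all $m$, with
$Y_n=\Upsilon_1\cdots\Upsilon_n$. Iterating, we obtain
\begin{equation}
F_w(t+m)=a_w\,Y_n^{\,m_{w_n}}\prod_{j=1}^{n-1}Y_j^{\,m_{w_j}-m_{w_{j+1}}},
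\qquad m_{w_1}\ge\cdots\ge m_{w_n}.
\label{gen}
\end{equation}
Every $m$ is ordered by some $w$, and Eq.~(\ref{E}) converts $F_w$ into $F$. So
Eq.~(\ref{gen}) gives every solution at every point.

\head{Invariant Solutions as Sums over Fusion Paths}

The vacuum functions of Ref.~\cite{cy} are quantum-group singlets. We call $F_w$
a singlet if it is invariant under the coproduct taken in the order $w$.
Eq.~(\ref{E}) takes singlets to singlets. For a singlet $a$ on $V_B\otimes V_A$,
the identity $1\otimes x=\sum D(x_{(2)})\,(S^{-1}(x_{(1)})\otimes1)$ gives
$a\,(1\otimes x)=a\,(S^{-1}(x)\otimes1)$. Since
$S^{-1}(\beta)\mu^{-1}=\mu^{-1}S(\beta)$, we find
\[
a\,Y_j=\upsilon^j\,a\Bigl(\sum S^{-1}(\beta)\mu^{-1}\alpha\otimes1\Bigr)
=\upsilon^j\,a\,\Theta_{[j]} .
\]
Here $\Theta_{[j]}$ is the ribbon element acting on the first $j$ fields of $w$.
(Ribbon elements play a similar part in lattice current algebras \cite{affs}.)
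The vector $a\Theta_{[j]}$ is again a singlet, and $aY_n=\upsilon^na$. So for
singlets Eq.~(\ref{gen}) becomes
\begin{equation}
F_w(t+m)=\upsilon^{\sum m_l}\;a_w
\prod_{j=1}^{n-1}\Theta_{[j]}^{\,m_{w_j}-m_{w_{j+1}}} .
\label{sing}
\end{equation}

If $q$ is not a root of unity, we fuse the fields one at a time in the order
$w$. This gives a basis $\langle\lambda|$ of singlets labeled by fusion paths
$\lambda=(\lambda_1,\dots,\lambda_{n-1})$, with multiplicity labels understood.
The first $j$ fields carry the highest weight $\lambda_j$. All the
$\Theta_{[j]}$ are diagonal in this basis, and for
$y_{w_1}\ge\cdots\ge y_{w_n}$ we arrive at
\begin{equation}
F_w(y)=\upsilon^{\sum\lfloor y_l\rfloor}\sum_\lambda A_\lambda(t)\;
q^{\,\sum_{j=1}^{n-1}c(\lambda_j)\,
(\lfloor y_{w_j}\rfloor-\lfloor y_{w_{j+1}}\rfloor)}\;\langle\lambda| .
\label{path}
\end{equation}
Each interval between neighboring fields contributes its integer length times
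the Casimir eigenvalue of the representation that flows through it. If no three
of the $t_j$ are equal, then $\cM=\bR^n$. In that case the $A_\lambda(t)$ for one
ordering are arbitrary, and Eq.~(\ref{E}) at $y=t$ gives those for the other
orderings.

For example, for sl(2) and decreasing arguments,
\begin{align}
F(y_1,y_2)&=\upsilon^{m_1+m_2}\,q^{\frac32(m_1-m_2)}A(t)\,\langle\omega_q|,
\label{two}\\
F(y_1,\dots,y_4)&=\upsilon^{\sum m_l}\,q^{\frac32(m_1-m_2+m_3-m_4)}
\Bigl\{A_0(t)\langle0|+q^{4(m_2-m_3)}A_1(t)\langle1|\Bigr\},
\end{align}
where $\langle J|$ has spin $J$ in the first pair. The two-point solution of
Ref.~\cite{cy} depends on $y_{12}$ alone and was found from the equation with
$l=2$. Eq.~(\ref{two}) shows that a nonzero function of $y_{12}$ alone can also
satisfy the equation with $l=1$ only if $\upsilon^2=1$.

\head{Coincident Arguments and the Exact Number of Solutions}

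Group the fields into clusters with equal $t_j$, that is, with arguments $\bar
y_j$ congruent modulo $2\Delta$. The space $\cM$ is a product over clusters. The
factor for a cluster of $r$ fields is $\bR^r$ with its triple diagonals removed,
whose fundamental group is the pure twin group of Ref.~\cite{kh}.

Choose an ordering $w$ in which each cluster is consecutive. A loop in one
factor of $\cM$ can be shrunk until its coordinates lie in a short interval that
contains no other coordinate. So (A) tells us, for every $\mathfrak g$, that
{\it the solutions on $t+\bZ^n$ correspond to the row vectors $a_w$ fixed by
every closed chain of exchanges $R(0)$ within a cluster.}

For the fundamental fields of sl($N$) this condition can be solved completely.

\medskip\noindent
{\bf (B)} {\it Let $q^4\ne1$. The allowed $a_w$ form the tensor product, over
clusters, of the following spaces. For one field it is the full space of row
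vectors. For $r\ge2$ fields it is the direct sum of the totally $q$-symmetric
and the totally $q$-antisymmetric row vectors. The number of independent
solutions of Eq.~(\ref{de}) on the orbit is}
\begin{equation}
\prod_{\rm clusters}d(r),\qquad d(1)=N,\qquad
d(r)=\binom{N+r-1}{r}+\binom Nr\quad(r\ge2).
\label{dim}
\end{equation}

To see this, label the tensor factors by their position in the ordering. By
Eq.~(\ref{RN}), an exchange at positions $p,p+1$ of a cluster multiplies $a$ by
the involution $s_p=(\cP_+-\cP_-)_{p,p+1}$. The matrices
$T_p=\frac12(q^{-1}-q+[2]s_p)$ are proportional to $PR(+)$ and obey the braid
relation. Inserting this expression into the braid relation gives
\begin{equation}
s_ps_{p+1}s_p-s_{p+1}s_ps_{p+1}
=-\Bigl(\frac{q-q^{-1}}{q+q^{-1}}\Bigr)^2(s_p-s_{p+1}),
\label{def}
\end{equation}
an identity familiar from the theory of Hecke algebras \cite{mit}. An allowed
$a$ is annihilated by the left side. Hence $as_1=as_2=\cdots=as_{r-1}$. The
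vectors $a_\pm=\frac12a(1\pm s_1)$ then equal $\frac12a(1\pm s_p)$ for every
$p$, and so $a_\pm s_p=\pm a_\pm$ for every $p$. Conversely, a closed chain has
an even number of exchanges, so it fixes $a_++a_-$.

A totally $q$-symmetric row vector is freely specified by its components with
weakly increasing indices. A totally $q$-antisymmetric one is freely specified
by those with strictly increasing indices. Counting these proves (B).

Since $d(2)=N^2$ but $d(r)<N^r$ for $r\ge3$, the difference equation is
holonomic exactly on the orbits with no cluster of three or more fields. For
sl(2), such a cluster must carry its maximal spin $r/2$. In particular, for
generic $q$ every singlet four-point solution vanishes when three of its
arguments are congruent modulo $2\Delta$.

Eq.~(\ref{def}) also limits the operator algebra. At a triple coincidence the
exchange algebra gives $P_p\tU_1\tU_2\tU_3=\tU_1\tU_2\tU_3\,s_p$, where $P_p$
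permutes the factors $p$ and $p+1$. It follows that
$\tU_1\tU_2\tU_3(s_1-s_2)=0$, which is impossible if $\tU$ is invertible. So the
prescription $\varepsilon(0)=0$ cannot hold literally for three invertible
fields at one point. From here on we use only {\it generic} real points, those
with $y_{ij}\notin\bZ$ for all $i\neq j$.

\head{The K-Z Equation on the Cylinder and a Distinguished Solution of the
Difference Equation}

We now take sl(2), fundamental fields, $n$ even, and
\begin{equation}
q=e^{i\pi/\kappa},\qquad \kappa>2\ \mbox{real}.
\label{q}
\end{equation}
Rational $\kappa$ is allowed. We put $\upsilon=1$, which amounts to rescaling
$\tU$ by $\upsilon^{-y}$. We also restore the left indices, so that $F(y)$ is a
matrix on $V=(\bC^2)^{\otimes n}$. For identical fields the exchange relation is
\begin{equation}
F(y)=P_p\,F(\tau_py)\,\Rc_p^{\;\varepsilon(y_p-y_{p+1})},\qquad
\Rc_p=q^{-1/2}-q^{1/2}e_p,
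\label{Eid}
\end{equation}
where $\tau_p$ interchanges $y_p$ and $y_{p+1}$, and $e_p=[2](\cP_0)_{p,p+1}$.
The $e_p$ obey the Temperley-Lieb relations
\[
e_p^2=[2]e_p,\qquad e_pe_{p\pm1}e_p=e_p,\qquad [e_p,e_{p'}]=0\quad(|p-p'|>1).
\]

By singlets we now mean the span $\cal S$ of the noncrossing pairings formed
with $\langle\omega_q|$. These pairings are linearly independent, and their
number is the Catalan number $C_{n/2}$. Since $[2]\ne0$, the right module $\cal
S$ is isomorphic to the right ideal generated by $E=e_1e_3\cdots e_{n-1}$ in the
Temperley-Lieb algebra \cite{gw}. Let $Q={\cal S}^*$ be the corresponding
quotient of $V$. Let $I\subset V$ be the space of ordinary sl(2) invariants,
which also has dimension $C_{n/2}$.

For $I$-valued functions consider the equation
\begin{equation}
\kappa\,\partial_{y_j}\psi=\pi\sum_{k\ne j}\cot(\pi y_{jk})\;\Omega_{jk}\,\psi,
\qquad\Omega_{jk}=P_{jk}-\tfrac12 .
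\label{kz}
\end{equation}
On $I$ we have $\sum_{k\ne j}\Omega_{jk}=-\frac32$. So the substitution
\begin{equation}
z_j=e^{2\pi iy_j},\qquad\psi=\prod_jz_j^{\,h}\;\varphi(z),\qquad h=\frac3{4\kappa},
\label{cyl}
\end{equation}
turns Eq.~(\ref{kz}) into
$\kappa\,\partial_{z_j}\varphi=\sum_{k\neq j}\Omega_{jk}\varphi/(z_j-z_k)$. This
is the K-Z equation of Ref.~\cite{cy} on one site.

Let $\Sol_n$ be the space of solutions of Eq.~(\ref{kz}) on the convex tube
$\im y_1>\cdots>\im y_n$. They extend to the generic real points, and
$\dim\Sol_n=C_{n/2}$. Define $B_p$ on $\Sol_n$ by
\begin{equation}
(B_p\psi)(y)=P_p\,\psi(\tau_py)\qquad\mbox{for generic real $y$ with }
0<y_p-y_{p+1}<1 .
\label{B}
\end{equation}
All these points bound one convex domain free of singularities, in which
$0<\re(y_p-y_{p+1})<1$ and the other tube inequalities hold. So $B_p$ is well
defined. It is the counterclockwise half monodromy of $z_p$ and $z_{p+1}$.

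Near $x\equiv y_p-y_{p+1}=0$ the exponents of Eq.~(\ref{kz}) are
\begin{equation}
h_1=\frac1{2\kappa}\quad\mbox{(triplet)},\qquad
h_0=-\frac3{2\kappa}\quad\mbox{(singlet)} .
\end{equation}
They differ by $2/\kappa\in(0,1)$. Hence every solution is uniquely a sum of
$x^{h_1}$ and $x^{h_0}$ times holomorphic functions, and each part is determined
by its leading coefficient. On these two parts $B_p$ equals $q^{1/2}$ and
$-q^{-3/2}$. We write $B_p=q^{1/2}-q^{-1/2}\hat e_p$, so that $\hat e_p/[2]$
projects on the part with exponent $h_0$.

We need an isomorphism
\begin{equation}
X:\;Q\to\Sol_n,\qquad X\,\Rc_p^{-1}=B_p\,X,
\qquad\mbox{for every }\kappa>2 .
\label{X}
\end{equation}
For irrational $\kappa$ this is the Kohno-Drinfeld theorem
\cite{kohno,dr,efk}: the $\hat e_p$ form the irreducible Temperley-Lieb module
of noncrossing pairings. At rational $\kappa$ the module can be reducible, and
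one must distinguish it from its dual. Identifications of this kind are known
for Hecke algebras \cite{ggor}. We give a direct argument, which collapses pairs
of points in the manner of Ref.~\cite{fk}.

If we identify $\Sol_n$ with $I$ at a base point, the $B_p$ are entire functions
of $1/\kappa$. So the Temperley-Lieb relations for the $\hat e_p$ hold for all
$\kappa$, and so does ${\rm tr}\,\hat E=[2]^{n/2}$. Since
$\hat E^2=[2]^{n/2}\hat E$, the operator $\hat E$ has rank one. Let $\ell\ne0$
be a functional with $\ell\hat E=[2]^{n/2}\ell$. For $b$ in the Temperley-Lieb
algebra, the rule $\langle\omega_q|^{\otimes n/2}\,b\mapsto\ell\,\hat b$ defines
a module map ${\cal S}\to\Sol_n^*$. Its transpose is a module map $\Sol_n\to Q$
whose kernel is a submodule annihilated by $\hat E$. The dimensions agree, so
Eq.~(\ref{X}) follows once we show that any submodule ${\cal K}\subset\Sol_n$
with $\hat E{\cal K}=0$ is zero.

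This is clear for $n=2$, and we proceed by induction. A solution in $\hat
e_{n-1}\Sol_n$ has the form
$y_{n-1,n}^{\,h_0}\bigl(\psi'\otimes|\omega_1\rangle+O(y_{n-1,n})\bigr)$, where
$|\omega_1\rangle$ is the ordinary singlet. The operator
$\Omega_{j,n-1}+\Omega_{j,n}$ annihilates this singlet. Eq.~(\ref{kz}) therefore
shows that $\psi'$ is independent of $y_n$ and belongs to $\Sol_{n-2}$. The map
$\psi\mapsto\psi'$ is injective and commutes with $B_1,\dots,B_{n-3}$. It sends
$\hat e_{n-1}{\cal K}$ to a submodule annihilated by $\hat e_1\hat
e_3\cdots\hat e_{n-3}$. By induction $\hat e_{n-1}{\cal K}=0$. The relation
$\hat e_p=\hat e_p\hat e_{p+1}\hat e_p$ then gives $\hat e_p{\cal K}=0$ for all
$p$.

Thus $B_p\psi=q^{1/2}\psi$ for all $p$ and all $\psi\in\cal K$. The function
$\varphi/\prod_{j<k}(z_j-z_k)^{h_1}$ is then single-valued. It is holomorphic at
the generic points of every diagonal, and hence entire. Since
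$\sum_{j<k}\Omega_{jk}=-3n/4$ on $I$, it is homogeneous of degree
$-n(n+2)/4\kappa<0$. So it vanishes, and Eq.~(\ref{X}) is proved.

Define the matrix $W(y)$ by $W(y)\xi=(X\xi)(y)$ for $\xi\in V$. Its rows are
singlets, and it induces an isomorphism $Q\to I$ at every nonsingular point. By
Eqs.~(\ref{B}) and (\ref{X}), $W$ obeys Eq.~(\ref{Eid}) whenever
$|y_p-y_{p+1}|<1$. Its values on $[0,1)^n$ are therefore allowed data for (A).
Let $\Phi(y)$ be the solution of Eq.~(\ref{de}) with these data. Relabeling the
fields gives a solution with the same data, so by the uniqueness in (A), $\Phi$
obeys Eq.~(\ref{Eid}) at all generic points.

We claim that
\begin{equation}
\Phi(y)=W(y)\qquad\mbox{for }y_1>\cdots>y_n .
\label{PW}
\end{equation}
In the tube $|z_1|<\cdots<|z_n|$. Adding $1$ to $y_1,\dots,y_j$ turns the inner
$j$ points once around the origin, where $\varphi$ has no singularity. This
motion is the full twist $(B_1\cdots B_{j-1})^j$. The prefactor in
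Eq.~(\ref{cyl}) contributes $e^{2\pi ijh}=q^{3j/2}$. Hence
\[
W(y+1_1+\cdots+1_j)=W(y)\,q^{3j/2}(\Rc_1\cdots\Rc_{j-1})^{-j}=W(y)\,\Theta_{[j]},
\]
where the last step iterates the formula for $D(\Theta)$ in Eq.~(\ref{hopf}).
Comparison with Eq.~(\ref{sing}) proves Eq.~(\ref{PW}).

By Eq.~(\ref{Eid}), $\Phi$ then satisfies the K-Z equation (\ref{kz}) at every
generic point, as well as the difference equation (\ref{de}). Notice that $\Phi$
is not in general the Wightman function of the chiral field on a circle. For
that field the exchange matrix takes the form (\ref{R}) only at separations less
than one period.

\head{The K-Z Equation as a Consequence of the Difference Equation, and the
Dependence on $\bar k$}

The functions $A_\lambda(t)$ in Eq.~(\ref{path}) are arbitrary. We now impose
three conditions on a matrix function $F$ of generic real points.
\begin{enumerate}
\item[(i)] The rows of $F$ are singlets, and $F$ obeys the difference equation
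(\ref{de}) and the exchange relation (\ref{Eid}).
\item[(ii)] {\it Positive energy.} For $y_1>\cdots>y_n$, with the other variables
fixed, $F$ is the continuous boundary value of a function of $y_1$ holomorphic
in $\im y_1>0$ and bounded as $\im y_1\to+\infty$, $0\le\re y_1\le1$. The same
holds for $y_n$ in the lower half plane.
\item[(iii)] {\it Critical exponents.} For $y_1>\cdots>y_n$ and $J=0,1$, the
function $x^{-h_J}F\,(\cP_J)_{p,p+1}$ of $x=y_p-y_{p+1}$, with the other
variables fixed, extends holomorphically to $x=0$.
\end{enumerate}
Condition (iii) is the normal-ordering rule of Ref.~\cite{cy}. We take the
exponents with the sign required by the K-Z equation and the $+i0$ prescription
of that paper, which is opposite to the sign displayed there. The conditions
involve no differential equation and no symmetry of the left index.

\medskip\noindent
{\bf (C)} {\it For $q$ as in Eq.~(\ref{q}), the functions that satisfy
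(i)--(iii) are exactly the constant multiples of $\Phi$. In particular they obey
the K-Z equation (\ref{kz}).}
\medskip

First we check $\Phi$ itself. We have already shown (i). By Eq.~(\ref{cyl}),
$z_1^{-h}W$ is holomorphic and invertible in the disc $|z_1|<1$ when the other
points lie on the unit circle. Eq.~(\ref{kz}) is invariant under $y\to-y$, so
the same is true of $z_n^{h}W$ in $|z_n|>1$, including infinity. This gives
(ii). The monodromy of $W$ around $x=0$ is $\Rc_p^{-2}$, whose eigenvalues
$e^{2\pi ih_1}$ and $e^{2\pi ih_0}$ are distinct. Therefore
\begin{equation}
W=H(x)\,\bigl(x^{h_1}\cP_1+x^{h_0}\cP_0\bigr)_{p,p+1},
\label{loc}
\end{equation}
with $H:Q\to I$ holomorphic and invertible at $x=0$. This gives (iii).

Now let $F$ satisfy (i)--(iii). The rows of $\Phi(y)$ span $\cal S$, so
$F(y)=G(y)\Phi(y)$ for a unique map $G(y):I\to V$. Since $F$ and $\Phi$ obey the
same difference equation and the same exchange relation,
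\begin{equation}
G(y+1_l)=G(y),\qquad G(y)=P_p\,G(\tau_py)\,P_p .
\label{G}
\end{equation}
Fix $y_2>\cdots>y_n$, and regard $G$ as a function of $z_1$ on the unit circle
with the points $z_2,\dots,z_n$ removed.

For $y_1>y_2$, condition (ii) and Eq.~(\ref{PW}) continue $G=FW^{-1}$ to the
upper half plane. The continuation is periodic, because its boundary values are.
So $G$ is holomorphic in $0<|z_1|<1$, and it is $O(|z_1|^{-h})$ at the origin.
Since $h<1$, it is holomorphic at the origin too.

For $y_1<y_n$, we use Eq.~(\ref{G}) to move $y_1$ to the last place. The same
argument then continues $G$ to $|z_1|>1$, including infinity. By periodicity the
two continuations have the same boundary values. By Morera's theorem they form
one function, holomorphic away from $z_2,\dots,z_n$.

For $y_1$ just above $y_j$, we use Eq.~(\ref{G}) to move $y_1$ directly in front
of $y_j$. By (iii) and Eq.~(\ref{loc}) the singular factors cancel in $FW^{-1}$.
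So on a real interval $G$ agrees with a function holomorphic at $z_1=z_j$, and
the singularity there is removable.

Thus $G$ is holomorphic on the whole sphere and is independent of $y_1$. By
Eq.~(\ref{G}) it is independent of all the $y_j$ and commutes with all
permutations. By Schur-Weyl duality, $I$ is an irreducible representation of the
symmetric group and occurs in $V$ only once. So $G$ is a multiple of the
inclusion $I\subset V$. This proves (C).

In the K-Z equation of Ref.~\cite{cy} the coefficient is $\kappa=aK'+2$, where
$aK'$ is the level carried by one site. The exchange algebra there has
$q=e^{i\pi/aK'}$. By (C), the two equations describe the same functions, up to
the map (\ref{cyl}), when
\begin{equation}
q=\exp\frac{i\pi}{aK'+2}.
\end{equation}
This is the shift of the level familiar from the WZNW theory \cite{tk,fht}.
With it, our range $\kappa>2$ covers every positive level.

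Next we fix the normalization. The limit of $y_{n-1,n}^{-h_0}W_n$ as
$y_{n-1,n}\to0^+$ is nonzero, and it has the form
$W'\otimes|\omega_1\rangle\langle\omega_q|$. As in the induction above, $W'$
defines a map with the property (\ref{X}) for $n-2$ points. Such maps are unique
up to a factor, because $\cal S$ is generated by the line ${\cal S}E$. So we can
normalize recursively, starting from $W_0=1$, so that
\begin{equation}
\lim_{y_p-y_{p+1}\to0^+}(y_p-y_{p+1})^{-h_0}\,W_n
=W_{n-2}\otimes\bigl(|\omega_1\rangle\langle\omega_q|\bigr)_{p,p+1}
\label{ope}
\end{equation}
for $p=n-1$. The same relation then holds for every $p$. Indeed, on $[0,1)^n$
Eq.~(\ref{Eid}) moves the pair past any other field, and
$\langle\omega_q|_{12}R_{13}(\pm)R_{23}(\pm)=\langle\omega_q|_{12}$ by
Eq.~(\ref{hopf}). Analytic continuation extends the result to all real points.
Eq.~(\ref{ope}) says that the leading singlet term in the product of two fields
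is the unit operator. For instance,
\[
W_2=\Bigl(\frac{\pi}{\sin\pi(y_{12}+i0)}\Bigr)^{3/2\kappa}
|\omega_1\rangle\langle\omega_q| ,
\]
where the branch is positive for $0<y_{12}<1$. This determines $A(t)$ in
Eq.~(\ref{two}).

Finally we restore the sites. Impose (i)--(iii) on the fields of each site, with
the other fields as spectators. The function vanishes if any site carries an odd
number of fields. Otherwise, applying (C) site by site shows that it is a tensor
product of $\Phi$'s times a coefficient $C(\bar k_1,\dots,\bar k_n)$. Such
coefficients were left unknown in Ref.~\cite{cy}. If the fields are normalized
as in Eq.~(\ref{ope}) and $\langle0_q|0_q\rangle=1$, then removing the fields
two at a time gives $C=1$. Hence
\begin{equation}
\langle0_q|\tU_1(\bar y_1,\bar k_1)\cdots\tU_n(\bar y_n,\bar k_n)|0_q\rangle
=\bigotimes_{\bar k}\;\Phi_{n(\bar k)}
\Bigl(\frac{\bar y_j}{2\Delta}:\ \bar k_j=\bar k\Bigr),
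\label{final}
\end{equation}
where $n(\bar k)$ is the number of fields on the site $\bar k$, and $\Phi_n=0$
for odd $n$. No arbitrary function of $\bar y$ or $\bar k$ remains.

When all the $\bar k_j$ are equal, statements (A), (B) and (C) solve the
difference equation of the quantum WZNW theory of Ref.~\cite{bim}.

\end{document}
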